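# Tight Bounds for Euclidean Locality-Sensitive Orderings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and Har-Peled constructed $(\varepsilon,\gamma)$-local families of $O(\varepsilon^{1-d}\gamma^{-d}\log(1/\varepsilon))$ orderings of $[0,1)^d$ and proved a lower bound of $\Omega(\varepsilon^{1-d})$. We show that the optimal size is
$$\Theta\big(\varepsilon^{1-d}\gamma^{-1}\log(1/\varepsilon)\big)$$
for every fixed $d\ge2$ and all $0<\varepsilon\le\gamma\le1/2$. The logarithmic factor remains necessary if one asks only that the locality graphs be $(1+\varepsilon)$-spanners. It disappears if the interval between two points may overshoot them, along their line, by a constant fraction of their distance. As applications, we maintain a dynamic $(1+\varepsilon)$-spanner with the optimal $O(n\varepsilon^{1-d})$ edges, and we halve the exponent of $1/\varepsilon$ in the number of orderings used for bichromatic closest pair.

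## 1. Introduction

Throughout, $d\ge2$ is fixed, and implicit constants depend only on $d$. An *ordering* is a total order. For an ordering $\sigma$ of $X\subseteq\mathbb R^d$ and distinct $p,q\in X$, let $\sigma[p,q]$ consist of $p$, $q$ and all points between them, whichever of the two comes first. Write $\ell=|p-q|$.

Following Gao and Har-Peled [6], $\sigma$ is **$(\varepsilon,\gamma)$-local** for $p,q$ if every $u\in\sigma[p,q]$ is within distance $\varepsilon\ell$ of the segment $pq$ and within distance $\gamma\ell$ of $\{p,q\}$. A *family* of orderings of $X$ has a locality property if, for each pair of distinct points, some member has that property for the pair. The case $\gamma=\varepsilon$ is the original notion of Chan, Har-Peled and Jones [3].

The *locality graph* of a finite set $S\subseteq X$ joins two points if they are consecutive in $S$ under some ordering of the family.

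### Previous results

The best bounds known to us are the following.

| Requirement | Upper bound | Lower bound |
|---|---|---|
| $(\varepsilon,\varepsilon)$-local | $O(\varepsilon^{-d}\log\frac1\varepsilon)$ [3] | $\Omega(\varepsilon^{-d})$ [6] |
| $(\varepsilon,\gamma)$-local | $O(\varepsilon^{1-d}\gamma^{-d}\log\frac1\varepsilon)$ [6, Theorem 3.7] | $\Omega(\varepsilon^{1-d})$ [6] |
| Locality graphs are $(1+\varepsilon)$-spanners | $O(\varepsilon^{1-d}\log\frac1\varepsilon)$ [6] | $\Omega(\varepsilon^{1-d})$ [6, 7] |

### New results

We close all three gaps.

**Theorem 1.** For $0<\varepsilon\le\gamma\le1/2$, the minimum size of an $(\varepsilon,\gamma)$-local family of orderings of $[0,1)^d$ is
$$\Theta\big(\varepsilon^{1-d}\gamma^{-1}\log(1/\varepsilon)\big).$$
As in [6], the ordering that our construction provides for $p,q$ also satisfies $\operatorname{diam}\sigma[p,q]\le(1+\varepsilon)\ell$.

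The upper bound improves the main theorem of [6] by a factor of $\gamma^{1-d}$. At $\gamma=\varepsilon^{1/d}$ it improves on both [3] and [6] by a factor of $\varepsilon^{-(1-1/d)}$. The lower bound shows that the logarithm cannot be removed from either paper, even for constant $\gamma$.

Theorem 1 follows from a finer result that identifies the source of each factor. Call $\sigma$ **$(w,\delta,\gamma)$-cylindrical** for $p,q$ if every $u\in\sigma[p,q]$ has the form
$$u=p+t(q-p)+z,\qquad z\perp(q-p),\quad |z|\le w\ell,\quad t\in[-\delta,\gamma]\cup[1-\gamma,1+\delta]. \tag{1}$$
Here $w$ is the width, $\delta$ is the overshoot, and $\gamma$ controls the gap. When $\gamma=1/2$, no gap is required.

**Theorem 2.** For $0<w\le\gamma\le1/2$ and $w^2\le\delta\le\gamma$, the minimum size of a $(w,\delta,\gamma)$-cylindrical family of orderings of $[0,1)^d$ is
$$\Theta\big(w^{1-d}\gamma^{-1}\log(1/\delta)\big).$$

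In particular, $O(\varepsilon^{1-d})$ orderings suffice for width $\varepsilon$ when $\delta$ and $\gamma$ are constants. However, no change of definition removes the logarithm while keeping the spanner property.

**Theorem 3.** For $0<\varepsilon\le1/2$, there is a set $P\subset[0,1)^d$ of $\operatorname{poly}(1/\varepsilon)$ points such that any family of orderings of $P$ satisfying (a) or (b) has size $\Omega(\varepsilon^{1-d}\log(1/\varepsilon))$.

- (a) For all distinct $p,q\in P$, some ordering $\sigma$ satisfies $|p-u|+|u-q|\le(1+\varepsilon)\ell$ for all $u\in\sigma[p,q]$.
- (b) The locality graph of every $S\subseteq P$ is a $(1+\varepsilon)$-spanner of $S$.

All our lower bounds hold on finite point sets, even if the orderings are tailored to the set. Section 5 gives the two applications.

**Sources of the ideas.** The construction combines Chan's shifted grids [2], the residue classes of levels and Walecki paths [1] used in [3], and sorting along a net of directions as in [6]. Cutting thin tubes into slabs parallels the strip partitions in the tree covers of Chang et al. [4]. Lemma 9 is a multiscale version of the sphere example in [6]. The main new ingredient is Lemma 7, which bounds what one arbitrary ordering can achieve over all scales together.

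## 2. The construction

Fix $w,\delta,\gamma$ as in Theorem 2.

### Grids

Let $\beta$ be the least power of two with $\beta\ge d+3$. For $j\in\{1,\dots,d+1\}$ and $k\in\mathbb Z$, let $G_{j,k}$ be the partition of $\mathbb R^d$ into half-open cubes obtained by cutting each coordinate at the values
$$\beta^k\Big(\mathbb Z+\frac{j}{\beta-1}\Big).$$
Its cubes are the *cells of level $k$*.

**Lemma 4.**

1. $G_{j,k}$ refines $G_{j,k+1}$.
2. For each $j$, any two points share a cell of $G_{j,k}$ for all large $k$.
3. If $\|p-q\|_\infty\le\beta^{k-1}$, then $p$ and $q$ share a cell of $G_{j,k}$ for some $j$.

*Proof.* Part 1 follows from $\beta j/(\beta-1)=j+j/(\beta-1)$. Since $1\le j\le\beta-2$, the level-$k$ cell containing the origin contains $(-\beta^{k-1},\beta^{k-1})^d$. This gives part 2.

At level $k$, cuts belonging to different values of $j$ are at least $\beta^k/(\beta-1)>\beta^{k-1}$ apart. So each of the $d$ coordinates separates $p$ from $q$ for at most one of the $d+1$ values of $j$. This gives part 3. ∎

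Let $g$ and $h$ be the least integers with
$$\beta^g\ge2\beta^2/\gamma,\qquad \beta^h\ge2\beta^2/\delta.$$
Then $1\le g\le h=O(\log(1/\delta))$. Put $M=\beta^g=O(1/\gamma)$, an even integer.

### Permutations

For $a\in\mathbb Z_M$, let $\pi_a$ be the permutation
$$a,\ a+1,\ a-1,\ a+2,\ a-2,\ \dots,\ a+M/2$$
of $\mathbb Z_M$. Its successive differences $1,-2,3,-4,\dots,M-1$ cover all nonzero residues. Hence, for any $i\ne i'$, some $\pi_a$ has $i$ immediately followed by $i'$.

### Directions

Put $\eta=w/(2\beta^2\sqrt d)$. Choose a set $V$ of $O(w^{1-d})$ unit vectors such that every unit vector is within distance $\eta$ of one of them. Complete each $v\in V$ to an orthonormal basis $v,v_2,\dots,v_d$, and set
$$T_v(u)=\big(\langle u,v\rangle,\ \langle u,v_2\rangle/\eta,\ \dots,\ \langle u,v_d\rangle/\eta\big).$$
Once $v$ is fixed, we say that $u$ lies in a cell, or part of a cell, when $T_v(u)$ does. Cells thus correspond to thin boxes parallel to $v$.

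### Orderings

We define one ordering for each tuple
$$(v,j,r,a)\in V\times\{1,\dots,d+1\}\times\mathbb Z_h\times\mathbb Z_M.$$
There are $O(w^{1-d}\gamma^{-1}\log(1/\delta))$ tuples.

A cell of $G_{j,k}$ is *active* if $k\equiv r\pmod h$. Its *children* are the level-$(k-h)$ cells inside it. Cut each active cell into $M$ equal *slabs* according to the first coordinate, and number them by $\mathbb Z_M$. Each slab is a union of children, since $g\le h$.

Order the children first by the position of their slab in $\pi_a$. Within a slab, order them lexicographically, with the first coordinate most significant. To compare two distinct points, take the smallest active cell containing both, which exists by Lemma 4, and compare the two children containing them.

This is a total order. Indeed, any three points are split among two or three children of their smallest common active cell, and neither case permits a cycle. A point outside an active cell compares in the same way with all points inside it. So every active cell is an interval of the ordering, and so is each of its slabs.

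**Lemma 5.** For any distinct $p,q\in\mathbb R^d$, one of these orderings $\sigma$ has an active cell in which the slab containing $p$ is immediately followed by the slab containing $q$. Moreover, every $u\in\sigma[p,q]$ satisfies (1), with $t\in[-\delta,\gamma]$ in the slab of $p$ and $t\in[1-\gamma,1+\delta]$ in the slab of $q$.

*Proof.* Let $e=(q-p)/\ell$, and choose $v\in V$ with $|e-v|\le\eta$. The component of $e$ orthogonal to $v$ has length at most $\eta$, so $\|T_v(q)-T_v(p)\|_\infty\le\ell$. Also $\langle e,v\rangle\ge1/2$.

Choose $k$ with $\beta^{k-2}<\ell\le\beta^{k-1}$. By Lemma 4, both points lie in a cell $Q$ of some $G_{j,k}$. Choose $r$ so that $Q$ is active. Its slabs have thickness $\beta^{k-g}<\gamma\ell/2$, while $\langle q-p,v\rangle\ge\ell/2$. So $p$ and $q$ lie in different slabs. Choose $a$ so that the slab of $q$ immediately follows that of $p$. Then $\sigma[p,q]$ lies in these two slabs.

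Let $u\in\sigma[p,q]$ lie in the slab of $p$, and write $u-p=\xi v+\zeta$ with $\zeta\perp v$. The child containing $u$ equals or lexicographically follows the child containing $p$. Hence
$$-\delta\ell/2<-\beta^{k-h}<\xi<\beta^{k-g}<\gamma\ell/2,\qquad |\zeta|\le\eta\sqrt d\,\beta^k<w\ell/2.$$
In the notation of (1),
$$t\ell=\langle u-p,e\rangle=\xi\langle v,e\rangle+\langle\zeta,e-v\rangle.$$
The last term has absolute value at most $\eta w\ell/2\le w^2\ell/2\le\delta\ell/2$. Thus $t\in[-\delta,\gamma]$. Furthermore, $|z|\le|\xi|\eta+|\zeta|\le w\ell$.

If $u$ lies in the slab of $q$, the same computation applied to $q-u$ gives $1-t\in[-\delta,\gamma]$ and $|z|\le w\ell$. ∎

This proves the upper bound in Theorem 2, even for all of $\mathbb R^d$.

## 3. The lower bound

We work with one weak condition that covers all the locality notions above. Write points as $u=(x(u),y(u))\in\mathbb R\times\mathbb R^{d-1}$. We call $x(u)$ the *height* of $u$, and the points of a given height a *layer*.

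An ordered pair $(p,q)$ is *steep* if its *length* $\lambda=x(q)-x(p)$ is positive and $|y(q)-y(p)|\le\lambda$. An ordering $\sigma$ is **$(w,\delta,\gamma)$-tame** for a steep pair if every $u\in\sigma[p,q]$ satisfies:

- **(T1)** $x(p)-\delta\lambda\le x(u)\le x(q)+\delta\lambda$.
- **(T2)** If $x(u)=x(p)$, then $|u-p|\le w\lambda$. If $x(u)=x(q)$, then $|u-q|\le w\lambda$.
- **(T3)** $\min\{|x(u)-x(p)|,\,|x(u)-x(q)|\}\le\gamma\lambda$.

A family is tame if every steep pair has a tame ordering. This property is preserved by passing to a subset, by translation, and by positive scaling.

**Proposition 6.** Let $w>0$ and $0<\delta\le\gamma\le2$. There is a set in $[0,1)^d$, of size polynomial in $1+1/w$ and $1+1/\delta$, on which every $(w,\delta,\gamma)$-tame family has size
$$\Omega\big(w^{1-d}\gamma^{-1}\ln(4/\delta)\big).$$

Fix such parameters for the rest of this section.

### 3.1 What one ordering can do

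Put $N=\lceil1/\delta\rceil$ and $R=\lceil N/w\rceil$. Consider the grid
$$P_1=\{1,\dots,2N\}\times\{w,2w,\dots,2Rw\}^{d-1},\qquad n=|P_1|.$$
A *demand* is a steep pair in $P_1$ whose length satisfies $1/\gamma\le\lambda<1/\delta$. Its *weight* is $\lambda^{-d}$.

Fix any ordering $\prec$ of $P_1$, and write $[a,b]$ for its intervals. An *arc* is a demand $(a,b)$ such that $a\prec b$ and the ordering is tame for $(a,b)$. We call $a$ its *tail* and $b$ its *head*.

**Lemma 7.** The total weight of the arcs is at most $6^{d+1}\gamma n$.

The idea is that serving many demands of length $\lambda$ requires tubes whose cross-sections contain about $\lambda^{d-1}$ points. We extract these cross-sections from the ordering as equivalence classes that do not depend on $\lambda$. A class then has the right size at only $O(1)$ dyadic scales.

*Proof.* The *scales* are the numbers $s=2^k/\gamma$ for integers $k\ge0$. An arc has scale $s$ if $s\le\lambda<2s$. Put $K_s=(6s)^{d-1}$. Every arc $(a,b)$ of scale $s$ has three properties.

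- **(A1)** Every $u\in[a,b]$ has $x(a)\le x(u)\le x(b)$. This follows from (T1), since heights are integers and $\delta\lambda<1$.
- **(A2)** The interval $[a,b]$ contains at most $K_s$ points of the layer of $a$, and at most $K_s$ points of the layer of $b$. Indeed, (T2) bounds each count by $(2\lambda+1)^{d-1}\le(3\lambda)^{d-1}\le K_s$.
- **(A3)** The interval $[a,b]$ meets at most $8\gamma s$ layers. Indeed, (A1), (T3) and $\gamma\lambda\ge1$ bound the count by $2(\gamma\lambda+1)\le4\gamma\lambda$.

**Step 1: outer arcs.** An arc $(a,b)$ is *inner* if there are strictly longer arcs $(a^-,b)$ and $(a,b^+)$, both of the same scale as $(a,b)$. Otherwise it is *outer*.

Fix a point $a$ and a scale $s$, and consider the longest arcs of scale $s$ with tail $a$. Their heads lie in one layer. If $b$ is the last of these heads in the ordering, they all lie in $[a,b]$. By (A2), there are at most $K_s$ such arcs. Symmetrically, there are at most $K_s$ longest arcs of scale $s$ with a given head.

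Every outer arc is of one of these two kinds. The outer arcs therefore have total weight at most
$$2n\sum_sK_ss^{-d}=2\cdot6^{d-1}n\sum_s\frac1s=4\cdot6^{d-1}\gamma n. \tag{2}$$

**Step 2: two partitions.** Call two points of the same layer *floor-equivalent* if no point between them in the ordering is lower than they are. Call them *ceiling-equivalent* if no point between them is higher. Both are equivalence relations, because the interval between $u$ and $u''$ is covered by those between $u,u'$ and between $u',u''$. So $P_1$ is partitioned into *floor classes*, and also into *ceiling classes*.

*Claim.* Let $A$ be a floor class, and let $F$ be a nonempty set of inner arcs of scale $s$ with tails in $A$. Let $b$ be the last head of an arc in $F$. Then there is an arc $(a^-,b)$ of scale $s$ such that $[a^-,b]$ contains all heads of arcs in $F$.

To prove the claim, take $(a,b)\in F$. Since it is inner, there is an arc $(a^-,b)$ of scale $s$ with $x(a^-)<x(a)$. By (A1), $a^-\notin[a,b]$. As $a^-\prec b$, it follows that $a^-\prec a$. The point $a^-$ is lower than $A$, so it cannot lie between two points of $A$. It therefore precedes all of $A$. Thus $a^-\prec a'\prec b'\preceq b$ for every $(a',b')\in F$, proving the claim.

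Apply the claim to all inner arcs of scale $s$ with tail in $A$. By (A3):

- **(i)** These arcs have at most $8\gamma s$ distinct lengths.

Now apply it only to those of one fixed length. Their heads all lie in the layer of $b$ and in $[a^-,b]$. By (A1) and (A2):

- **(ii)** These heads lie in a single ceiling class, and there are at most $K_s$ of them.

Reversing the ordering and negating heights interchanges heads with tails and floor classes with ceiling classes. It preserves (A1)–(A3). So the symmetric versions of (i) and (ii) hold for inner arcs with heads in a given ceiling class.

**Step 3: inner arcs.** Say that a floor class $A$ and a ceiling class $B$ are *linked at scale $s$* if an inner arc of scale $s$ goes from $A$ to $B$. All arcs from $A$ to $B$ have the same length. By (i), (ii) and their symmetric versions, each class is linked to at most $8\gamma s$ classes at scale $s$.

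By (ii) and its symmetric version, the number of inner arcs from $A$ to $B$ is at most
$$\min(|A|,K_s)\min(|B|,K_s)\le\tfrac12\min(|A|,K_s)^2+\tfrac12\min(|B|,K_s)^2.$$
Each has weight at most $s^{-d}$. Charge the two terms to $A$ and $B$ respectively. The total weight charged to a class $C$ of either type is at most
$$\sum_s4\gamma s^{1-d}\min(|C|,K_s)^2
=4\cdot6^{d-1}\gamma\sum_s\min\Big(K_s,\frac{|C|^2}{K_s}\Big).$$

The numbers $K_s$ form a geometric sequence of ratio $2^{d-1}\ge2$. In the last sum, the terms with $K_s\le|C|$ therefore add up to at most $2|C|$, and so do the terms with $K_s>|C|$. The sizes of all floor and ceiling classes sum to $2n$. So the inner arcs have total weight at most $32\cdot6^{d-1}\gamma n$. Adding (2) proves the lemma. ∎

### 3.2 From one ordering to a family

**Lemma 8.** Every tame family on $P_1$ has size at least $c\,w^{1-d}\gamma^{-1}\ln(\gamma/(3\delta))$, where $c>0$ depends only on $d$.

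*Proof.* Let $p$ be one of the $2^{-d}n$ points of $\{1,\dots,N\}\times\{w,\dots,Rw\}^{d-1}$, and let $\lambda\in[1/\gamma,1/\delta)$ be an integer. For each integer vector $\mathbf i\in[0,\lambda/(w\sqrt d)]^{d-1}$, the point $q=p+(\lambda,w\mathbf i)$ lies in $P_1$, and $(p,q)$ is a demand. There are at least $(\lambda/(w\sqrt d))^{d-1}$ such vectors. Hence the total weight of the demands is at least
$$2^{-d}n(w\sqrt d)^{1-d}\sum_{\lambda=\lceil1/\gamma\rceil}^{\lceil1/\delta\rceil-1}\frac1\lambda
\ \ge\ 2^{-d}n(w\sqrt d)^{1-d}\ln\frac{\gamma}{3\delta},$$
where we used $\lceil1/\gamma\rceil\le3/\gamma$.

If a tame family has $m$ orderings, every demand is an arc of one of them or of its reversal. By Lemma 7, the total weight is at most $2m\cdot6^{d+1}\gamma n$. Comparing the two bounds proves the lemma. ∎

A second example covers the range where $\delta$ is close to $\gamma$.

**Lemma 9.** There is a finite set $P_2$ on which every tame family has size $\Omega(w^{1-d}\gamma^{-1}\ln(12/\gamma))$.

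*Proof.* If $\gamma>1/4$, put $J=0$. Otherwise let $J$ be the largest integer with $(1+2\gamma)^J\le1/(2\gamma)$, so that $J+1\ge\ln(1/(2\gamma))/(2\gamma)$. In both cases $J+1=\Omega(\gamma^{-1}\ln(12/\gamma))$.

Let $P_2$ consist of the origin $o$ and the points
$$(1+2\gamma)^k(1,2w\mathbf i),\qquad k\in\{0,\dots,J\},\quad \mathbf i\in\mathbb Z^{d-1}\cap\big[0,1/(2w\sqrt d)\big]^{d-1}.$$
For $q\in P_2\setminus\{o\}$, the pair $(o,q)$ is steep, with length $\lambda=x(q)$. Take an ordering $\sigma$ that is tame for it, and let $u\in\sigma[o,q]\setminus\{o\}$.

We first show that $x(u)=x(q)$. This is immediate if $\gamma>1/4$. Otherwise $x(u)\ge1>\gamma\lambda$, so (T3) gives $x(u)/\lambda\in[1-\gamma,1+\gamma]$. The only integer power of $1+2\gamma$ in this range is $1$, so again $x(u)=x(q)$.

Distinct points of this layer are at least $2w\lambda$ apart, so (T2) forces $u=q$. Thus every $q$ is adjacent to $o$ in some ordering. Since $o$ has at most two neighbors in each ordering, the family has size at least $\frac12(J+1)(2w\sqrt d)^{1-d}$. ∎

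*Proof of Proposition 6.* Scale $P_1\cup P_2$ into $[0,1)^d$. Its size is polynomial as claimed, and both lemmas apply to any tame family on it. Use the smaller of their two constants and average the bounds, noting that
$$\ln\frac{\gamma}{3\delta}+\ln\frac{12}{\gamma}=\ln\frac4\delta.\qquad∎$$

## 4. Proofs of the theorems

For a steep pair, $\ell\le\sqrt2\,\lambda$.

**Proof of Theorem 2.** The upper bound is Lemma 5. For the lower bound, we show that an ordering that is $(w,\delta,\gamma)$-cylindrical for a steep pair is $(5w,\delta+2w,3\gamma)$-tame for it.

In (1), we have $x(u)-x(p)=t\lambda+x(z)$ and $|x(z)|\le2w\lambda$. This gives (T1), and it gives (T3) because $\delta,w\le\gamma$. If $x(u)=x(p)$, then $|t|\le2w$, so $|u-p|\le3w\ell\le5w\lambda$. The same holds at $q$, which gives (T2).

Since $\delta+2w\le3\gamma\le2$, Proposition 6 applies. Finally, $\delta+2w\le3\sqrt\delta$, so $\ln(4/(\delta+2w))\ge\frac12\ln(1/\delta)$. ∎

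**Proof of Theorem 1.** An $(\varepsilon,\gamma)$-local family is $(\varepsilon,\varepsilon,\gamma)$-cylindrical, so Theorem 2 gives the lower bound.

For the upper bound, take the $(\varepsilon/4,\varepsilon/4,\gamma/2)$-cylindrical family of Theorem 2. A point satisfying (1) with these parameters is within $\varepsilon\ell/2$ of the segment $pq$. It is also within $(\gamma/2+\varepsilon/4)\ell\le\gamma\ell$ of an endpoint. The first estimate gives $\operatorname{diam}\sigma[p,q]\le(1+\varepsilon)\ell$. ∎

**Proof of Theorem 3.** For $\varepsilon>1/5$ the claimed bound is a constant, so assume $\varepsilon\le1/5$. Let $P$ be the set of Proposition 6 for the parameters $(5\varepsilon,5\varepsilon,1)$.

First, (b) implies (a). Given $p,q$, let $S$ consist of $p$, $q$ and all $u\in P$ with $|p-u|+|u-q|>(1+\varepsilon)\ell$. Any $(1+\varepsilon)$-spanner of $S$ contains the edge $pq$. So $p$ and $q$ are consecutive in $S$ under some ordering, and that ordering satisfies (a) for $p,q$.

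It remains to show that (a) implies $(5\varepsilon,5\varepsilon,1)$-tameness. Let $(p,q)$ be steep and put $e=(q-p)/\ell$, so that $x(e)>0$ and $|y(e)|\le1/\sqrt2$. Take $\sigma$ as in (a), and let $u\in\sigma[p,q]$ have $x(u)\le x(p)$. Then $\langle u-p,e\rangle\le|u-p|/\sqrt2$, and hence
$$(1+\varepsilon)\ell\ \ge\ |u-p|+\langle q-u,e\rangle\ \ge\ \ell+\big(1-1/\sqrt2\big)|u-p|.$$
It follows that $|u-p|\le5\varepsilon\lambda$. Symmetrically, $x(u)\ge x(q)$ implies $|u-q|\le5\varepsilon\lambda$. These two facts give (T1) and (T2). Since $5\varepsilon\le1$, (T1) implies (T3) with $\gamma=1$. Proposition 6 completes the proof. ∎

## 5. Applications

As in [3, 6], we store a dynamic set $S$ of $n$ distinct points in one balanced search tree per ordering. We measure update cost in comparisons. Comparing two points under an ordering of Section 2 takes one smallest-common-cell query, the quadtree primitive also used in [3, 6], and $O(1)$ arithmetic and floor operations.

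### Spanners with the optimal number of edges

Theorem 3 rules out using fewer orderings, but we can keep fewer edges.

**Corollary 10.** For $0<\varepsilon\le1/2$, one can maintain a $(1+\varepsilon)$-spanner of $S$ with $O(n\varepsilon^{1-d})$ edges, using $O(\varepsilon^{1-d}\log(1/\varepsilon)\log n)$ comparisons per insertion or deletion.

The spanner of [6] uses the same number of comparisons and has $O(n\varepsilon^{1-d}\log(1/\varepsilon))$ edges. Our edge bound matches the static lower bound of Le and Solomon [7].

*Proof.* Use the construction with $w=\delta=\varepsilon/16$ and $\gamma=1/8$, so that $g,M=O(1)$. Call two points that are consecutive in $S$ under an ordering a *bridge* if they lie in different slabs of their smallest common active cell. We maintain the graph of all bridges. An update changes $O(1)$ consecutive pairs per ordering, and testing a pair costs the same as one comparison.

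*Size.* Fix $v,j,a$, and let $n_k$ be the number of cells of $G_{j,k}$ occupied by $S$. Each occupied level-$k$ cell $Q$ is active for exactly one $r$. The number of bridges it contributes is one less than its number of occupied slabs. The number of occupied slabs is at most the number of occupied level-$(k-g)$ cells in $Q$. Summing over all $r$, the number of bridges is at most
$$\sum_{k\in\mathbb Z}(n_{k-g}-n_k)=g(n-1),$$
because $n_k=n$ for small $k$ and $n_k=1$ for large $k$. There are $O(\varepsilon^{1-d})$ triples $(v,j,a)$.

*Stretch.* We use induction over the pairs $p,q\in S$ in order of distance. Take the ordering and slabs given by Lemma 5. Let $u$ be the last point of $S$ in the slab of $p$, and let $u'$ be the first in the slab of $q$. Then $uu'$ is a bridge, and $|p-u|,|u'-q|\le(\gamma+w)\ell\le\ell/4$.

The points of the segment $pq$ nearest to $u$ and $u'$ occur in that order along it. They are within $\varepsilon\ell/8$ of $u$ and $u'$ respectively. Hence
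$$|p-u|+|u-u'|+|u'-q|\le(1+\varepsilon/2)\ell.$$
By induction, replacing $pu$ and $u'q$ by paths in the graph adds at most $\varepsilon(|p-u|+|u'-q|)\le\varepsilon\ell/2$ to the length. ∎

### Bichromatic closest pair

Some applications need only the diameter guarantee in Theorem 1, which is the triangle-LSO condition of Filtser and Le [5]. For this, width about $\sqrt\varepsilon$ is enough, as it is for the Steiner tree covers of [4].

**Corollary 11.** For $0<\varepsilon\le1/2$, there are $m=O(\varepsilon^{-(d-1)/2}\log(1/\varepsilon))$ orderings of $\mathbb R^d$ such that every pair $p,q$ has an ordering with $\operatorname{diam}\sigma[p,q]\le(1+\varepsilon)\ell$. Consequently, a $(1+\varepsilon)$-approximate bichromatic closest pair can be maintained with $O(m\log n)$ comparisons per update.

The corresponding structure in [6] uses $O(\varepsilon^{1-d}\log(1/\varepsilon))$ orderings.

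*Proof.* Apply Lemma 5 with $(w,\delta,\gamma)=(\sqrt\varepsilon/2,\varepsilon/4,1/2)$. The region (1) has squared diameter at most
$$\big((1+\varepsilon/2)^2+\varepsilon\big)\ell^2\le(1+\varepsilon)^2\ell^2.$$

For each ordering, keep its consecutive red–blue pairs in a heap keyed by distance. Report the best of the $m$ minima. If $p,q$ is an optimal pair, its interval in the ordering above contains a consecutive red–blue pair, whose distance is at most $(1+\varepsilon)\ell$. ∎
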